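\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\QQ}{\mathbf{Q}}

\title{Four-phonon damping in superfluid Fermi gases:\\
vanishing curvature and first correction to the $T^7$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using quantum hydrodynamics, we obtain the low-temperature damping rate of thermal phonons on the whole concave side of the BEC-BCS crossover. This includes the end point where the curvature parameter $\gamma$ vanishes and the known $T^7/|\gamma|$ law fails. There the rate varies as $T^5/\ln(1/T)$, with a coefficient fixed by the equation of state alone, and one explicit function describes the crossover between the two laws. At fixed $\gamma<0$ we also derive the next term of the expansion, of order $T^9\ln(1/T)$. Both results use an exact angular integration of the four-phonon collision probability, valid for any weakly concave dispersion relation.
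\end{abstract}

\section*{Introduction}

At low temperature, a superfluid with short-range interactions reduces to a dilute gas of phonons. Their collisions set the attenuation of sound, the transport coefficients and the coherence time of the condensate. Which collisions are allowed depends on a small correction to the linear spectrum,
\be
\hbar\omega_\qq=\hbar cq\left[1+\frac{\gamma}{8}\left(\frac{\hbar q}{mc}\right)^2+\ldots\right],
\label{eq:disp}
\ee
where $c$ is the speed of sound and $m$ the particle mass. For $\gamma>0$, three-phonon processes damp thermal phonons at a rate $\propto T^5$. For $\gamma<0$ they are forbidden, and the $2\leftrightarrow2$ process of Landau and Khalatnikov \cite{LK} takes over. In a spin-$1/2$ Fermi gas, $\gamma$ can be tuned through zero with a Feshbach resonance. The zero is expected near the unitary limit, although its position is still debated \cite{RPA,Biss,Comment}.

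Kurkjian, Castin and Sinatra derived the leading $2\leftrightarrow2$ damping rate, proportional to $T^7/|\gamma|$, as a quadruple integral \cite{KCS,KCS2}. Castin reduced it to a double and then a single integral, still for a cubic correction to the spectrum \cite{Castin19}. Castin and Tsimokha recently treated the relaxation of the phonon number by five-phonon collisions \cite{CT}. None of these results covers $\gamma=0$. Reference \cite{KCS} suggested a new calculation with a quintic correction at this point, and reference \cite{CT} describes the case as largely open (see also \cite{Open}). To our knowledge, the first correction to the $T^7$ damping law has not been calculated either.

Here we address both questions. We show that a constant quintic coefficient does not give the low-temperature limit at $\gamma=0$, because the bending of the branch is then dominated by a logarithmic term generated by the phonons themselves. This term is known for $\gamma\neq0$, in particular from the work of Escobedo and Manuel \cite{EM}, and we determine it self-consistently. The results are eqs.~\eqref{eq:main}, \eqref{eq:zero} and \eqref{eq:next}.

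Throughout, the gas is three-dimensional, homogeneous and at thermal equilibrium, and $c$ and $\gamma\leq0$ have their exact zero-temperature values. We set
\be
\epsilon=\frac{k_BT}{mc^2},\qquad \ell=\ln\frac1\epsilon,
\ee
and from now on measure wavenumbers in units of $k_BT/\hbar c$ and phonon energies $\omega$ in units of $k_BT$. The limit $\epsilon\to0$ is taken at fixed reduced wavenumber $q$ of the damped mode. This mode is then collisionless, and gapped fermionic excitations are exponentially rare. As in the works above, the framework is the low-energy effective theory. Omitted diagrams are estimated order by order by power counting, and we do not claim mathematical bounds derived from the atomic Hamiltonian.

\section*{The $2\leftrightarrow2$ phonon coupling}

The equation of state $\mu(\rho)$, with $mc^2=\rho\mu'$, enters through
\be
G=3+\frac{\rho\mu''}{\mu'},\qquad
\Sigma_F=\frac{\rho^2\mu'''}{\mu'},\qquad
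g=\frac{G^2}{32\pi^2\rho}\left(\frac{mc}{\hbar}\right)^3 .
\ee
In the notation of \cite{KCS}, $G=3(1+\Lambda_F)$. We assume $G\neq0$.

We start from the amplitude and the golden-rule rate obtained in \cite{KCS} for $\qq_1+\qq_2\leftrightarrow\qq_3+\qq_4$. The excess population of the mode $\qq_1=\qq$ decays at the rate
\be
\frac{\hbar\Gamma_\qq}{k_BT}=\frac{g^2\epsilon^8}{\pi G^4}\int\dd^3q_2\,\dd^3q_3\;
P\,\mathcal M^2\,N\,\delta(\omega_1+\omega_2-\omega_3-\omega_4).
\label{eq:golden}
\ee
Here $P=q_1q_2q_3q_4$, $N=(1+f_2)f_3f_4/f_1$, and $f_i$ is the Bose function. The amplitude can be written
\be
\mathcal M=\Sigma_F+\sum_{j=2}^4\left[\frac{\Omega_j^2}{s_j}(G-2+2u_{1j})(G-2+2u_{ln})
-(G-3+u_{1j})(G-3+u_{ln})\right],
\label{eq:M}
\ee
where $\{j,l,n\}=\{2,3,4\}$ and $u_{ij}$ is the cosine of the angle between $\qq_i$ and $\qq_j$. The three channels have $\Omega_j=\omega_1\pm\omega_j$, $\QQ_j=\qq_1\pm\qq_j$ and $s_j=\Omega_j^2-\omega_{\QQ_j}^2$, with the upper sign for $j=2$ only.

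Let $Q=|\QQ_2|$ and let $\phi$ be the relative azimuth of $\qq_1$ and $\qq_3$ around $\QQ_2$. Then
\[
\dd^3q_2=2\pi\frac{q_2Q}{q_1}\,\dd q_2\,\dd Q,\qquad
\dd^3q_3=\frac{q_3q_4}{Q}\,\dd q_3\,\dd q_4\,\dd\phi .
\]
Outside the integral over $Q$ and $\phi$ we may set $\omega_i=q_i$, with a relative error $O(\epsilon^2)$. This gives
\be
\frac{\hbar\Gamma_\qq}{k_BT}=\pi g^2\epsilon^8\,\langle PI\rangle_q,\qquad
I=\frac{4}{G^4}\int\dd Q\;\overline{\mathcal M^2}.
\label{eq:PI}
\ee
The bar is the average over $\phi$, and
\be
\langle Y\rangle_q\equiv\frac1q\int_0^\infty\!\dd q_2\int_0^{q+q_2}\!\dd q_3\;q_2q_3q_4\,N\,Y,
\qquad q_4=q+q_2-q_3 .
\label{eq:bracket}
\ee
The weight $q_2q_3q_4N$ is positive and bounded, and it decays exponentially at large $q_2$.

The kernel $I$ is invariant under $1\leftrightarrow2$, $3\leftrightarrow4$ and $(12)\leftrightarrow(34)$. \emph{Inside the kernel} we therefore relabel the phonons so that $q_1$ is the smallest wavenumber $q_<=\min_iq_i$. Then $q_2$ is the largest. We define
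\be
(k_1,k_2,k_3,k_4)=(q_1,q_2,-q_3,-q_4),\qquad K_j=q_1+k_j,\qquad r=\frac12\sum_{i=1}^4q_i^2 .
\ee
Since the four $k_i$ add up to zero, the sums over the three channels obey
\be
\sum_jK_j=2q_1,\qquad\sum_jK_j^2=2r,\qquad\sum_jK_jk_j=2r-2q_1^2 .
\label{eq:sums}
\ee

\section*{Effective dispersion relation}

We must first find which spectrum $\omega_k=k-h(k)$ enters eq.~\eqref{eq:M}, and whether the golden rule applies at $\gamma=0$. Let $\theta_0^2\ll1$ be the magnitude of $h$ at $k\sim1$. For phonons moving close to a common axis, conservation of longitudinal momentum leaves only $k_\perp^2/2k-h(k)$ in the energy denominators. Typical angles are thus of order $\theta_0$, and typical denominators of order $\theta_0^2$. The dominant interaction is the collinear three-phonon vertex, with matrix element $mc^2G(\epsilon^3kk'k''/8\rho V)^{1/2}$ in a volume $V$ \cite{CT}. The quartic vertex and the angular dependence of the cubic one are of relative order $\theta_0^2$. Gradient corrections to the vertices are of relative order $\epsilon^2$ \cite{SW}.

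We count powers at small angles, in the spirit of the two-dimensional analysis of \cite{CSS}. One more loop adds two vertices (a factor $g\epsilon^4$), one integral over frequency and transverse momentum ($\theta_0^4$), and three propagators ($\theta_0^{-6}$). The expansion parameter is therefore
\be
\lambda=g\epsilon^4/\theta_0^2 .
\ee
With a constant quintic coefficient at $\gamma=0$, $\lambda$ would not depend on $T$, and all orders would contribute at order $T^5$. Logarithms then decide the issue, so we locate them.

A diagram with $n_L$ loops and $n_E$ external lines has $3n_L+n_E-3$ propagators. Its degree of divergence at large transverse momenta is
\be
4n_L-2(3n_L+n_E-3)=6-2n_L-2n_E .
\label{eq:degree}
\ee
Tadpoles are absent at fixed density, so $n_E\geq2$. The degree is then negative, except for the one-loop self-energy, where it is zero. In particular, the cubic vertex receives no logarithm of its own. Large longitudinal wavenumbers are cut off by momentum conservation and by the Bose factors.

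Small wavenumbers give no logarithm either. A line of wavenumber $p\to0$ attached to thermal lines contributes $p^2\dd p$ from the measure, $p$ from its vertices, $1/p$ from its Bose factor and at worst $1/p^2$ from denominators. The product is integrable.\footnote{At $\gamma=0$ the expansion is not uniform for processes in which all phonons are soft, which is one reason to keep $q$ fixed. The denominator attaching a soft phonon to a thermal phonon $k$ is at least of order $p\,h'(k)$, so the estimate does not depend on the curvature of the branch at $p$.} Finally, loops at wide angles cost a factor $g\epsilon^4$ without the enhancement $1/\theta_0^2$. They matter only in the self-energy, which must be compared with the small quantity $h$.

It remains to extract the logarithm of the one-loop self-energy $\delta\omega_k$. The virtual splitting $k\to p+(k-p)$ and the virtual absorption $k+p\to(k+p)$ each involve an integral $\int\dd t/[t+O(\theta_0^2)]$ over the transverse energy $t$, with opposite signs. The coefficient of $\ln(1/\theta_0^2)$ is thus the same on and off shell. It equals $g\epsilon^4$ times
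\be
-\frac12\int_0^k\!\dd p\,p^2(k-p)^2(1+f_p+f_{k-p})+\int_0^\infty\!\dd p\,p^2(k+p)^2(f_p-f_{k+p})
=-\frac{k^5}{60}+\frac{4\pi^4}{15}k .
\label{eq:logcoef}
\ee
Indeed, the thermal terms combine into $\int_0^\infty\dd p\,p^2f_p[(k+p)^2-(k-p)^2]$.

The zero-temperature part also contains a logarithm from virtual wavenumbers between $1$ and $1/\epsilon$. For a linear spectrum and near the energy shell, the complete zero-temperature self-energy is given by eq.~(23) of \cite{EM}. In our units it is $(g\epsilon^4k^5/60)\ln[\epsilon^2(k^2-\omega^2)]$, plus a constant times $\epsilon^4k^5$. Its coefficient agrees with eq.~\eqref{eq:logcoef}, and dispersion cuts it off at $k^2-\omega^2\sim\theta_0^2$. Hence
\be
\delta\omega_k=g\epsilon^4\left[\frac{4\pi^4}{15}\,k\ln\frac1{\theta_0^2}
-\frac{k^5}{60}\ln\frac{1}{\epsilon^2\theta_0^2}+O(1)\right].
\label{eq:self}
\ee
The $O(1)$ term contains the microscopic quintic coefficient and all the remaining dependence on temperature and frequency.

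The first term is the velocity shift of Andreev and Khalatnikov \cite{AK}. It is exactly linear in $k$, so it cancels in all energy denominators. We include the second term in the unperturbed spectrum by choosing
\be
h(k)=\frac a3k^3+\frac b5k^5,\qquad a=\frac38|\gamma|\epsilon^2,\qquad
b=\frac{g\epsilon^4}{12}\ln\frac1{\epsilon^2(a+b)},
\label{eq:h}
\ee
with $\theta_0^2=a+b$. For small $\epsilon$ the last equation has a unique positive solution, and
\be
b\sim b_0\equiv\tfrac12g\epsilon^4\ell\quad(\gamma=0),\qquad
b=\tfrac13g\epsilon^4\ell+O(\epsilon^4)\quad(\text{fixed }\gamma<0).
\label{eq:b}
\ee
The second form is that of \cite{EM}. The first shows that at $\gamma=0$ the thermal part of the branch is concave at low enough temperature, whatever the sign of the microscopic quintic coefficient.

By eq.~\eqref{eq:h}, $a+b$ increases with $a$. The parameter $\lambda$ is therefore largest at $\gamma=0$, where $\lambda\sim2/\ell$, and it tends to zero uniformly in $\gamma\leq0$. Once the logarithm is absorbed in $h$, self-energy insertions, vertex corrections and five-phonon processes are all of relative order $\lambda$. Dressing the lines inside the one-loop self-energy changes $h$ by a relative amount $O(\lambda^2\ell)$, which is no larger. The golden rule \eqref{eq:golden} with the spectrum \eqref{eq:h} thus gives the leading rate for all $\gamma\leq0$.

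\section*{Exact angular integration}

We now calculate $I$ at small angles for any strictly convex $h$ with $h(0)=0$. Set
\[
D(k,k')=h(k+k')-h(k)-h(k')>0,\qquad E=h(q_1)+h(q_2)-h(q_3)-h(q_4)\geq0 .
\]
We represent the momenta transverse to $\QQ_2$ by two complex numbers $x$ and $y$:
\[
q_{1\perp}=-q_{2\perp}=x\sqrt{2q_1q_2/K_2},\qquad q_{3\perp}=-q_{4\perp}=y\sqrt{2q_3q_4/K_2}.
\]
Energy conservation becomes $|x|^2-|y|^2=E$.

In each channel $s_j\simeq2K_j\Delta_j$, where $\Delta_j>0$ is the energy defect of the intermediate three-phonon process. One has $\Delta_2=D(q_3,q_4)+|y|^2$ and
\[
\Delta_3=D(q_4,|K_3|)+\frac{q_2q_4}{2|K_3|}\left|\frac{q_{2\perp}}{q_2}-\frac{q_{4\perp}}{q_4}\right|^2,
\]
while $\Delta_4$ follows from $3\leftrightarrow4$. Because $q_2q_3-q_1q_4=K_2|K_3|$ and $q_2q_4-q_1q_3=K_2|K_4|$, the three defects have the common form
\be
\Delta_j=D_j+|y\cosh\beta_j+x\sinh\beta_j|^2 .
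\ee
Here $(D_2,D_3,D_4)=\big(D(q_3,q_4),\,D(q_4,|K_3|),\,D(q_3,|K_4|)\big)$ and
\be
\beta_2=0,\qquad\sinh\beta_3=-\sqrt{\frac{q_1q_4}{K_2|K_3|}},\qquad
\sinh\beta_4=\sqrt{\frac{q_1q_3}{K_2|K_4|}} .
\label{eq:beta}
\ee
With $\mathcal M\simeq(G^2/2)\sum_jK_j/\Delta_j$ and $|\dd Q|\simeq\dd|y|^2$, we obtain
\be
I=\sum_{j,l}K_jK_lJ_{jl},\qquad
J_{jl}=\int\frac{\dd^2x\,\dd^2y}{\pi^2}\,\frac{\delta(|x|^2-|y|^2-E)}{\Delta_j\Delta_l}.
\label{eq:IJ}
\ee

Hyperbolic rotations of $(x,y)$ preserve both the measure and the constraint. We can therefore bring $\beta_j$ to zero, and $J_{jl}$ depends only on $C=\cosh(\beta_l-\beta_j)$ and $S=\sinh(\beta_l-\beta_j)$. For $j\neq l$, with $n$ the third index, eq.~\eqref{eq:beta} gives
\be
C^2=\frac{k_jk_l}{K_jK_l},\qquad S^2=\frac{q_1k_n}{K_jK_l}.
\label{eq:CS}
\ee
Setting $t=|y|^2$ and averaging over the relative phase of $x$ and $y$, we find
\[
J_{jl}=\int_0^\infty\frac{\dd t}{(D_j+t)\sqrt R},\qquad
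R=t^2+2(2C^2D_l-A)t+A^2,\qquad A=D_l+S^2E .
\]
The substitution $2z=t+\sqrt R-A$ gives $t=z(z+A)/(z+C^2D_l)$ and $\dd t/\sqrt R=\dd z/(z+C^2D_l)$. Thus
\be
J_{jl}=\int_0^\infty\frac{\dd z}{z^2+(D_j+D_l+S^2E)z+C^2D_jD_l}
=\frac{1}{C\sqrt{D_jD_l}}\,\frac{\chi}{\sinh\chi},
\label{eq:J}
\ee
where $\cosh\chi=(D_j+D_l+S^2E)/(2C\sqrt{D_jD_l})$, and $\chi$ is imaginary if this ratio is below one. In particular $J_{jj}=1/D_j$. Equations \eqref{eq:IJ} and \eqref{eq:J} give the collision kernel in elementary functions for any weakly concave branch.

\section*{The damping rate down to zero curvature}

For the spectrum \eqref{eq:h}, $D(k,k')=kk'(k+k')[a+b(k^2+kk'+k'^2)]$. We introduce
\[
\tau=\frac{b}{a+br},\qquad w_j=1+\tau q_1k_j,\qquad H=q_2q_3q_4(a+br).
\]
Then $D_j=Hw_jK_j/k_j$ and $E=K_2K_3K_4(a+br)$. For $j\neq l$, eq.~\eqref{eq:CS} gives
\[
D_j+D_l+S^2E=H(w_j+w_l+2\tau q_1^2),\qquad C^2D_jD_l=H^2w_jw_l .
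\]
Rescaling $z$ by $H$ and writing $Z_{jl}=(z+w_j)(z+w_l)$, we obtain
\be
PI=\frac{2q_<^3\,\Psi}{a+br},\qquad
\Psi=\frac1{2q_1^2}\left[\sum_j\frac{K_jk_j}{w_j}
+\sum_{j\neq l}\int_0^\infty\frac{K_jK_l\,\dd z}{Z_{jl}+2\tau q_1^2z}\right].
\label{eq:Psi}
\ee
The last sum runs over ordered pairs.

The function $\Psi$ is positive, since $I$ is the integral of a square. It is also bounded, despite the factor $1/q_1^2$. To see this, use $k_j=K_j-q_1$ and eq.~\eqref{eq:sums} to rewrite it as
\begin{gather}
\Psi=\frac12\int_0^\infty U^2\,\dd z-\frac{U(0)}2
-\tau\sum_{j\neq l}\int_0^\infty\frac{K_jK_l\,z\,\dd z}{Z_{jl}(Z_{jl}+2\tau q_1^2z)},
\label{eq:Psi2}\\
U(z)\equiv\frac1{q_1}\sum_j\frac{K_j}{z+w_j}
=\frac1{z+1}\left[2-\tau\sum_j\frac{K_jk_j}{z+w_j}\right].\notag
\end{gather}
We have $\tau r\leq1$ and $r\geq q_1q_2+q_3q_4\geq2q_1q_2$, so $1/2\leq w_j\leq3/2$. Moreover $0\leq\tau K_jk_j\leq2$, and $\tau|K_jK_l|\leq1$ for $j\ne l$. Every term of eq.~\eqref{eq:Psi2} is therefore bounded by a numerical constant. The same equation gives
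\begin{align}
\Psi&=1-\tfrac13\tau(2r-q_<^2)+O(\tau^2r^2)&&(\tau r\to0),\label{eq:smalltau}\\
\Psi&\to1-\tfrac23\tau r(1-\tau r)&&(q_<^2/r\to0).\label{eq:soft}
\end{align}

Finally, eq.~\eqref{eq:h} implies $(b-b_0)/(a+b)=(\lambda/12)\ln(\lambda/g)$. We may thus replace $b$ by $b_0$ for every $\gamma\leq0$, with a relative error $O(\lambda|\ln\lambda|)$. Inserting eq.~\eqref{eq:Psi} in eq.~\eqref{eq:PI} gives our main result:
\be
\boxed{\;\frac{\hbar\Gamma_\qq}{k_BT}=\frac{4\pi g\,\epsilon^4}{\ell}\,F(q,X)
\left[1+O\!\left(\frac{\ln\ell}{\ell}\right)\right],\qquad
X=\frac{3|\gamma|}{4g\epsilon^2\ell}\;}
\label{eq:main}
\ee
It holds uniformly on a bounded interval $\gamma_{\min}\leq\gamma\leq0$. The crossover function contains no further parameter:
\be
F(q,X)=\left\langle\frac{q_<^3\,\Psi}{X+r}\right\rangle_q,\qquad\text{with }\tau=\frac1{X+r}.
\label{eq:F}
\ee
It is finite and positive for all $X\geq0$, because $\Psi$ is bounded and positive and $r\geq q^2/2$.

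At fixed $\gamma<0$, $X$ tends to infinity and $\Psi$ to one, so that
\be
\frac{\hbar\Gamma_\qq}{k_BT}\sim\frac{16\pi g^2\epsilon^6}{3|\gamma|}\,\langle q_<^3\rangle_q .
\label{eq:T7}
\ee
This is the known $T^7$ law, whose reduction to a double integral is due to Castin \cite{Castin19}. It provides a check. With $\rho=k_F^3/3\pi^2$, the prefactor of \cite{KCS} is recovered when the universal function of that reference is $\tilde\Gamma=(4\pi/3)\langle q_<^3\rangle_q$. At large $q$, $\langle q_<^3\rangle_q\sim(q^2/6)\int_0^\infty p^4f_p\,\dd p=4\zeta(5)q^2$, which gives the published limit $\tilde\Gamma\sim16\pi\zeta(5)q^2/3$.

At $\gamma=0$, eq.~\eqref{eq:main} gives a new law:
\be
\boxed{\;\Gamma_\qq\underset{T\to0}{\sim}\frac{G^2}{8\pi}\,
\frac{(k_BT)^5}{\hbar^4\rho\,mc^5}\;\frac{F(q,0)}{\ln(mc^2/k_BT)}\;}
\label{eq:zero}
\ee

Both limits of $F(q,0)$ can be found analytically. Here $\tau r=1$, so eq.~\eqref{eq:soft} gives $\Psi\to1$ whenever one phonon is much softer than the others. Return to the labels of eq.~\eqref{eq:bracket} and put $q_3=\sigma(q+q_2)$. When $q_2\ll q$ or $q_2\gg q$, one has $r\simeq(q+q_2)^2(1-\sigma+\sigma^2)$.

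For $q\to\infty$, $q_<\to q_2$ and $N\to f_2$. Dominated convergence gives
\be
F(q,0)\to\int_0^\infty\!p^4f_p\,\dd p\int_0^1\frac{\sigma(1-\sigma)\,\dd\sigma}{1-\sigma+\sigma^2}
=24\zeta(5)\left(\frac{2\pi}{3\sqrt3}-1\right)\simeq5.21 .
\label{eq:large}
\ee
For $q\to0$, the range $q\ll q_2\ll1$ dominates. There $q_<=q$ and $q_2q_3q_4N\simeq q$, so the integrand is $q^3(\dd q_2/q_2)\,\dd\sigma/(1-\sigma+\sigma^2)$. The other regions contribute $O(q^3)$, and
\be
F(q,0)=\frac{2\pi}{3\sqrt3}\,q^3\ln\frac1q+O(q^3).
\label{eq:small}
\ee

\section*{First correction at fixed curvature}

At fixed $\gamma<0$, $\lambda$ is of order $\epsilon^2$. By eq.~\eqref{eq:degree}, vertex corrections and five-phonon processes change eq.~\eqref{eq:T7} by a relative amount $O(\epsilon^2)$ without a logarithm. This agrees with the $T^9$ five-phonon rate of \cite{CT}. Two contributions are larger, of relative order $\epsilon^2\ell$.

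The first comes from $b$. Equations \eqref{eq:b} and \eqref{eq:smalltau} give
\be
PI=\frac{2q_<^3}{a}\left[1-\frac{b}{3a}(5r-q_<^2)+\ldots\right],\qquad
\frac{b}{3a}=\frac{8g}{27|\gamma|}\epsilon^2\ell+O(\epsilon^2).
\label{eq:corr1}
\ee

The second comes from collisions at angles $\theta_0\ll\theta\ll1$. Take $s=s_2\propto\theta^2$ as the integration variable in eq.~\eqref{eq:PI}, and set $b=0$. The integrand has the expansion
\[
a^{-2}[\varphi_0(s/a)+a\varphi_1(s/a)+\ldots].
\]
Since the amplitude stays finite when $a\to0$ at fixed angles, $\varphi_n(\xi)=O(\xi^{n-2})$ at large $\xi$. The term $\varphi_0$ gives the small-angle kernel up to $O(1)$, and the terms $n\geq2$ give $O(1)$. Only $\varphi_1$ produces a logarithm. Its coefficient is that of $\dd s/s$ for a strictly linear spectrum, which we now calculate.

For a linear spectrum, $\Omega_j=K_j$, $1-u_{1j}=s_j/2k_1k_j$ and $1-u_{ln}=s_j/2k_lk_n$. The relation $\sum_ik_i=0$ implies $\sum_{i<i'}(k_i+k_{i'})^2/k_ik_{i'}=8$. Equation \eqref{eq:M} then becomes
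\be
\mathcal M=G^2W+M_0+O(s),\qquad W=\sum_j\frac{K_j^2}{s_j},\qquad
M_0=\Sigma_F-3(G-2)^2-8G .
\ee
The kinematics is that of massless particles. One has $s=K_2^2-Q^2$ and $s_{3,4}=-(s/2)(1\mp\cos\Theta)$, where
\[
\cos\Theta=vv'+\sqrt{(1-v^2)(1-v'^2)}\,\cos\phi,\qquad
v=\frac{q_1-q_2}{Q},\qquad v'=\frac{q_3-q_4}{Q}.
\]
The averages over $\phi$ of $(1\mp\cos\Theta)^{-1}$ and $(1\mp\cos\Theta)^{-2}$ are $1/|v\mp v'|$ and $(1\mp vv')/|v\mp v'|^3$, with $|v\mp v'|=2|K_{3,4}|/Q$. The cross term reduces to the first average by partial fractions. With $d=|K_3|+|K_4|=K_2-2q_<$, we find
\be
s\,\overline W=K_2^2-Qd,\qquad
s^2\,\overline{W^2}=K_2^4-2K_2^2Qd+\tfrac12Qd\,(Q^2+d^2).
\ee
Now expand $Q=(K_2^2-s)^{1/2}$. The coefficient of $1/s$ is $2q_<$ in $\overline W/Q$ and $q_<$ in $\overline{W^2}/Q$. Since $|\dd Q|=\dd s/2Q$ and $\int\dd s/s=2\ell+O(1)$, the kernel receives the term
\be
\delta I=4Bq_<\ell,\qquad
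B=1+\frac{4M_0}{G^2}=-11+\frac{16}{G}+\frac{4\Sigma_F-48}{G^2}.
\label{eq:corr2}
\ee

Adding eqs.~\eqref{eq:corr1} and \eqref{eq:corr2} gives the rate through order $T^9\ln(1/T)$:
\begin{multline}
\frac{\hbar\Gamma_\qq}{k_BT}=\frac{16\pi g^2\epsilon^6}{3|\gamma|}\bigg\{\langle q_<^3\rangle_q\\
+\epsilon^2\ln\frac1\epsilon\left[\frac{3|\gamma|B}{4}\langle q_<P\rangle_q
-\frac{8g}{27|\gamma|}\big\langle q_<^3(5r-q_<^2)\big\rangle_q\right]+O(\epsilon^2)\bigg\}.
\label{eq:next}
\end{multline}
The new term depends only on $\gamma$ and on the equation of state. The following one also involves the microscopic quintic coefficient of the spectrum.

\section*{Physical discussion and observability}

Equation \eqref{eq:zero} is of first order in $g$, like a three-phonon rate, although it describes four-phonon collisions. The reason is that the interaction also creates the dispersion that limits the energy denominators. For comparison, a constant term $(\eta/16)(\hbar q/mc)^4$ in the bracket of eq.~\eqref{eq:disp}, with $\eta<0$, corresponds to $b=5|\eta|\epsilon^4/16$. The golden-rule calculation suggested in \cite{KCS} then gives
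\[
\frac{\hbar\Gamma_\qq}{k_BT}=\frac{32\pi g^2\epsilon^4}{5|\eta|}\,F(q,0).
\]
The true low-temperature limit follows by replacing $\eta$ with $-8g\ell/5$.

This replacement matters in a Fermi gas. The unitary equation of state, $\mu\propto\rho^{2/3}$ with Bertsch parameter close to $3/8$, gives $G=8/3$ and $g\simeq0.029$. Hence $-8g\ell/5\simeq-0.047\,\ell$. The random phase approximation predicts $\eta\simeq-0.043$ at the zero of $\gamma$ \cite{KCS,RPA}, so the two are already comparable at $\ell\simeq1$. The approach to eq.~\eqref{eq:zero} is only logarithmic, however, and at present temperatures it should be used as an estimate. A qualitative signature is the dependence on wavenumber: for $q\gg1$ the rate saturates, eq.~\eqref{eq:large}, whereas it grows as $q^2$ for $\gamma<0$ and as $q^5$ for $\gamma>0$. These limits in $q$ are taken after $T\to0$ and do not describe hydrodynamic sound.

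Equation \eqref{eq:next} indicates how cold the gas must be for a test of the $T^7$ law. For $\mu\propto\rho^{2/3}$, one has $\Sigma_F=4/9$ and $B=-23/2$, so both logarithmic terms lower the rate. Since $P\geq q_<^2q^2$, the relative size of their sum is at least $\frac34|\gamma B|q^2\epsilon^2\ell$. The working point proposed in \cite{KCS} has $\epsilon=0.2$, $q=5/2$, $\gamma\simeq-0.30$ and $G\simeq2.6$. Taking $\Sigma_F\simeq4/9$, this lower bound is about one. The unknown non-logarithmic term may compensate part of it, but the leading law cannot be assumed to be quantitative there.

\section*{Conclusion}

We have extended the Landau-Khalatnikov damping rate of thermal phonons to the whole range $\gamma\leq0$. At $\gamma=0$ the phonons make their own branch concave, their effective coupling decreases logarithmically with temperature, and the rate varies as $T^5/\ln(1/T)$ with no dependence on microscopic dispersion coefficients. At fixed $\gamma<0$ we have obtained the $T^9\ln(1/T)$ correction to the known law. The derivation uses only superfluid hydrodynamics, so it applies to any three-dimensional Galilean superfluid with short-range interactions and a single gapless branch.

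\end{document}
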